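\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\ar}{\operatorname{Area}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{que}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title[Harnack curves in real K3-surfaces]{Simple Harnack curves and periods of real K3-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itenberg and Mikhalkin defined simple Harnack curves in real K3-surfaces. They asked which surfaces contain such curves, and whether one surface can contain them in arbitrarily large genus.

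We answer both questions and classify the curves. Outside of explicit families of small genus, simple Harnack curves correspond to $(-2)$-classes subject to a quadratic equation and linear inequalities. On a generic polarized surface, the curves with a given class form a single convex polytope, with the areas of the ovals as coordinates. We deduce a sharp upper bound for the genus in terms of the area of the real locus.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a {\em real K3-surface}, that is, a K3-surface with an anti-holomorphic involution $\sigma$. We always assume that the real locus $\R X$ is non-empty. It then consists of two tori, or has at most one component other than a sphere, see \cite{Nik,DIK}. Fix a holomorphic symplectic form $\Omega=\alpha+i\beta$ with $\sigma^*\Omega=\bar\Omega$. We use $\alpha$ to orient $\R X$ and to measure areas in it. Forms and cycles are denoted by the same letters as their classes, and homology is identified with cohomology.

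By a {\em polarization of genus $g\ge1$} we mean the class $h$ of a smooth connected real curve $C\subset X$ of genus $g$. It is {\em non-contractible} if $\R C$ is non-zero in $H_1(\R X;\Z_2)$. We call all components of $\R C$ {\em ovals}, and the components of $\R X\smallsetminus\R C$ {\em regions}. If $C$ has the maximal number $g+1$ of ovals, it is an {\em M-curve}. In this case $\R C$ divides $C$ into two {\em halves} $C_\pm$, which induce the two {\em complex orientations} of $\R C$.

The following notion is due to Itenberg and Mikhalkin; we use the form of the definition explained in \cite[Section 4]{IM}. An M-curve $C\subset X$ is {\em simple Harnack} if, for every component $\Sigma$ of $\R X$, the curve $\R C\cap\Sigma$ with a complex orientation either is the oriented boundary of a subsurface of $\Sigma$, or is a single non-separating oval. An oval of the second kind is an {\em $m$-component}. The condition is vacuous in genus $0$, so we only consider $g\ge1$.

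In toric surfaces, simple Harnack curves are well understood. Their topological type is determined by the Newton polygon \cite{Mi00}, and they form a cell on which the areas of the holes of the amoeba are part of a coordinate system \cite{KO,Ol}. For K3-surfaces, the paper \cite{IM} constructs curves with at most one oval on each component of $\R X$, and one further example of genus $5$. It also restricts the topology of the curves under an additional hypothesis, {\em minimality}, which forbids reducible and non-reduced degenerations. It ends by asking which K3-surfaces contain simple Harnack curves, and whether their genus can be unbounded on one surface.

We say that an M-curve $C$ is {\em of disc type} if, for a suitable half $C_+$, there are pairwise disjoint closed discs $O_0,\dots,O_g\subset\R X$, oriented by $\alpha$, such that $C_++O_0+\dots+O_g$ is a cycle. This cycle is a sphere. We call its class the {\em root} of $(C,C_+)$.

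\begin{defn}\label{def-root}
A class $\delta\in H_2(X;\Z)$ is a {\em Harnack root} if
\begin{equation}\label{eq-root}
\delta^2=-2,\qquad \delta\cdot\sigma\delta=\delta\cdot\R X,
\end{equation}
the number $l_\Sigma=-\delta\cdot\Sigma$ is non-negative for each component $\Sigma\subset\R X$, and
\[
0<\alpha\cdot\delta<\sum_{\Sigma:\ l_\Sigma>0}\ar(\Sigma).
\]
\end{defn}

The root of a curve of disc type is a Harnack root: $l_\Sigma$ is the number of ovals on $\Sigma$, and $\alpha\cdot\delta$ is the total area of the discs. Our main theorem says that these necessary conditions are sufficient, and that there are few other simple Harnack curves.

\begin{theorem}\label{main}
Let $h$ be a polarization of genus $g$ of a real K3-surface $X$. The linear system $|h|$ contains a simple Harnack curve if and only if at least one of the following conditions holds.
\begin{itemize}
\item[(A)] $h=\delta-\sigma\delta$ for a Harnack root $\delta$.
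\item[(B)] $h$ is non-contractible, and $\R X$ has at least $g+1$ components.
\item[(C)] $h=\R X$ in $H_2(X;\Z_2)$, and $\R X$ consists of a torus and $g-1$ spheres, or of a surface of genus $2$ and $g$ spheres.
\end{itemize}
Moreover, every simple Harnack curve $C\in|h|$ is of one of the following types, which imply {\rm(A), (B), (C)}, respectively.
\begin{itemize}
\item[(a)] $C$ is of disc type.
\item[(b)] The ovals lie on distinct components of $\R X$, and one of them is an $m$-component.
\item[(c)] Each sphere of $\R X$ contains one oval. There is just one other component, and $\R C$ divides it into two annuli or into two one-holed tori.
\end{itemize}
\end{theorem}

For instance, let $\R X$ consist of a surface $N$ of genus $10$ and a sphere $S$, and let $g\ge2$. Then $|h|$ contains a simple Harnack curve if and only if $h$ is divisible by $2$, so that $g=4m+1$, and
\begin{equation}\label{eq-ratio}
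\ar(N)<\Big(3+\frac6m\Big)\ar(S).
\end{equation}
Such a curve has $3m$ ovals on $N$ and $m+2$ ovals on $S$, see Example \ref{exa-10}.

The second theorem is a counterpart of the results of Mikhalkin and of Kenyon and Okounkov. Let $\delta$ be a Harnack root such that $h=\delta-\sigma\delta$ is a polarization of genus $g$. Then $\sum l_\Sigma=g+1$. Divide $\{0,\dots,g\}$ into subsets $J_\Sigma$ of cardinalities $l_\Sigma$, and consider the $g$-dimensional open polytope
\[
\Delta(\delta)=\Big\{a\in\R_{>0}^{g+1}\ \Big|\ \sum_{j=0}^g a_j=\alpha\cdot\delta,\quad \sum_{j\in J_\Sigma}a_j<\ar(\Sigma)\text{ for all }\Sigma\Big\}.
\]
A {\em numbered curve} is a pair $(C,C_+)$ of disc type with root $\delta$ whose discs are numbered so that $O_j\subset\Sigma$ for $j\in J_\Sigma$. Its {\em area vector} $(\ar(O_j))_j$ lies in $\Delta(\delta)$.

\begin{theorem}\label{moduli}
Each point of $\Delta(\delta)$ is the area vector of at most $\prod l_\Sigma!$ numbered curves, with equality outside of a nowhere dense set.

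Suppose that the classes of real curves in $X$ span a group of rank one. Then the pairs $(C,C_+)$ of disc type with root $\delta$ form a connected manifold, provided that for $g=5$ we include the binodal curves of Definition \ref{def-adm}. The discs can be numbered continuously on this manifold, and the area vector maps it diffeomorphically onto $\Delta(\delta)$.
\end{theorem}

\begin{theorem}\label{genus}
The genus of any simple Harnack curve in $X$ satisfies
\begin{equation}\label{eq-genus}
g<1+\frac{\chi(\R X)}2+\frac{\ar^2(\R X)}{\int_X\Omega\wedge\bar\Omega}.
\end{equation}
The difference between the two sides can be arbitrarily small, for arbitrarily large $g$.

If $\R X$ is a connected surface of genus $10$, then $X$ contains no simple Harnack curves. In every other deformation class of real K3-surfaces with $\R X\ne\emptyset$, the genus of simple Harnack curves is unbounded.
\end{theorem}

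To construct the curves, we vary the periods of $X$ until $\alpha\cdot\delta$ vanishes. At that moment $\delta$ is the class of a smooth rational curve $E$, and the equation \eqref{eq-root} forces $E$ to meet its conjugate $\bar E$ in real points only. Simple Harnack curves appear by smoothing $E\cup\bar E$. A compactness statement, Proposition \ref{compact}, allows us to carry them back to $X$. It also replaces the minimality hypothesis in the classification.

Several ingredients are borrowed. The area coordinates, the idea of moving ovals until the areas become contradictory, and the curves of type (b) come from \cite{IM}. Cycles made of a half of a curve and a part of the real locus go back to Arnold and Rokhlin \cite{Ar,Ro}; see \cite{IS} for their relation to the quantum index. Orevkov \cite{Or} obtained restrictions on real curves by comparing complex orientations with Poincar\'e residues, and Lemma \ref{local} is a local argument of this kind. The sufficiency of (C) uses the complex separation of \cite{Mi92}. Standard facts on K3-surfaces can be found in \cite{BHPV,Hu}.

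\section{Harnack roots and linear algebra}\label{sec-lin}
Put $H=H_2(X;\Z)$, and let $H_+$ and $H_-$ be its invariant and anti-invariant sublattices. We abbreviate the class of $\R X$ to $R$. A component $\Sigma\subset\R X$ has class in $H_+$ and $\Sigma^2=-\chi(\Sigma)$. The conjugate $\bar\Gamma$ of a complex curve $\Gamma$ has class $-\sigma\Gamma$. We have $\alpha\in H_+\otimes\R$, while $H_-\otimes\R$ contains $\beta$ and a K\"ahler class $\omega$. Hence $H_+$ has exactly one positive square, and
\begin{equation}\label{hodge}
x^2y^2\le(x\cdot y)^2\qquad\text{for }x,y\in H_+\otimes\R,\quad y^2>0,
\end{equation}
with equality only for proportional vectors.

The next lemma is a version of Rokhlin's formula \cite{Ro}.

\begin{lem}\label{rokhlin}
Let $C\in|h|$ be an M-curve. Let $Q\subset\R X$ be a compact subsurface bounded by $\R C$ and oriented so that $C_++Q$ is a cycle, of class $\delta$. For a component $K$ of $Q$, let $\varepsilon_K=\pm1$ compare its orientation with that of $\R X$. Then $\delta-\sigma\delta=h$, and
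\[
\delta\cdot\sigma\delta=-\chi(Q),\quad \delta^2=g-1-\chi(Q),\quad \delta\cdot\Sigma=-\sum_{K\subset\Sigma}\varepsilon_K\chi(K).
\]
\end{lem}
\begin{proof}
The class $\sigma\delta$ is represented by $-C_-+Q$, so $\delta-\sigma\delta=h$. Take a vector field $v$ on $\R X$ with non-degenerate zeros, tangent to $\R C$, and such that $iv$ points into $C_+$ along $\R C$. Extend $iv$ to a vector field on $X$ tangent to $C$, and shift $C_++Q$ by its flow for a short time. The shifted cycle meets $\R X\cup C_-$ only at the zeros of $v$ in $Q$. A zero in $K$ contributes minus its index to $\delta\cdot\sigma\delta$, and $\varepsilon_K$ times this number to $\delta\cdot\Sigma$. The indices in $K$ add up to $\chi(K)$. Finally, $\delta^2-\delta\cdot\sigma\delta=\delta\cdot h=h^2/2=g-1$.
\end{proof}

In particular, the root of a curve of disc type is a Harnack root. For a simple Harnack curve without $m$-components we can always take $Q$ oriented by $\alpha$, replacing $Q\cap\Sigma$ with its complement where needed. The lemma then gives the following.

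\begin{coro}\label{cor-u}
Suppose that $Q$ is oriented by $\alpha$. Let $R'\supset Q$ be a union of components of $\R X$, and put $u=\delta+\sigma\delta-R'\in H_+$. Then
\[
u^2=2g-2-\chi(R'),\qquad \alpha\cdot u=2\ar(Q)-\ar(R').\qquad\qed
\]
\end{coro}

The class $\alpha$ is not orthogonal to any $(-2)$-vector of $H_+$, as such a vector would be algebraic and orthogonal to $\omega$. The hyperplanes orthogonal to these vectors divide the positive cone of $H_+\otimes\R$ into open convex chambers. Let $\KK$ be the chamber containing $\alpha$.

We recall Donaldson's trick, see \cite{Don,DIK} and \cite[Section 2]{IM}. A hyperk\"ahler rotation turns $X$ into a K3-surface $X'$ on which $\sigma$ is holomorphic, $\alpha$ is a K\"ahler class, and $\R X$ is a complex curve. After a small deformation of $(X',\sigma)$ we may assume that $\Pic(X')=H_+$, so that $\KK$ is the ample cone of $X'$. Non-spherical components of $\R X$ are nef on $X'$. A torus component is a smooth elliptic curve, so its class is primitive. The quotient $Y=X'/\sigma$ is a smooth rational surface, and the projection $\pi:X'\to Y$ satisfies
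\[
\pi^*\pi_*=1+\sigma,\qquad \pi_*\pi^*=2,\qquad \pi^*K_Y=-R.
\]

\begin{lem}\label{smith}
The only non-empty union of components of $\R X$ that vanishes in $H_2(Y;\Z_2)$ is $\R X$. The transfer $H_2(Y,\R X;\Z_2)\to H_2(X;\Z_2)$ is injective.
\end{lem}
\begin{proof}
We use $\Z_2$-coefficients. Since $H_3(X)=0$, the Smith sequence gives $H_3(Y,\R X)=\Z_2$ and an exact sequence
\[
0\to H_3(Y,\R X)\to H_2(Y,\R X)\oplus H_2(\R X)\to H_2(X).
\]
The second component of the first map is the boundary map. Its image is the kernel of $H_2(\R X)\to H_2(Y)$, which contains the class of the branch curve $\R X\in|-2K_Y|$. Both statements follow.
\end{proof}

For a Harnack root $\delta$, let $R_\delta$ be the union of the components with $l_\Sigma>0$. Suppose that they are all spheres with $l_\Sigma=1$. Then $\delta^*=R_\delta-\sigma\delta$ is a Harnack root with the same $l_\Sigma$, and $\delta^*-\sigma\delta^*=\delta-\sigma\delta$. Passing to the other half and to the complementary discs identifies the curves with root $\delta$ and those with root $\delta^*$. It also identifies $\Delta(\delta)$ with $\Delta(\delta^*)$.

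\begin{prop}\label{wall}
Let $\delta$ be a Harnack root. Then either the hyperplane $\delta^\perp$ meets $\KK$, or $\delta^*$ is defined and $(\delta^*)^\perp$ meets $\KK$.
\end{prop}
\begin{proof}
Put $w=\delta+\sigma\delta$ and $g+1=\sum l_\Sigma$. Then $w^2=-2g-6$ and $w\cdot\Sigma=-2l_\Sigma$. Suppose that $\delta^\perp$ misses $\KK$. Since $\alpha\cdot w>0$, the class $w$ is positive on $\KK$, and so it is pseudo-effective on $X'$. It is negative on the components of $R_\delta$, so these are spheres. Let $k$ be their number. A $(-2)$-curve $\Sigma$ enters an effective $\Q$-divisor $D$ with coefficient at least $-D\cdot\Sigma/2$. Hence $w-\sum l_\Sigma\Sigma$ is also pseudo-effective.

Assume that $k\le g$. For $b=\pi_*(\delta-R_\delta)$ we have $\pi^*b=w-2R_\delta$, and the Riemann--Roch formula gives
\[
\chi(\mathcal O_Y(b))=1+\tfrac14(w-2R_\delta)\cdot(w-2R_\delta+R)=g+1-k>0.
\]
The class $b$ has no sections, because $\alpha\cdot(w-2R_\delta)<0$. Thus $K_Y-b$ has a section, and $2R_\delta-R-w$ is pseudo-effective. So is the sum
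\[
(2R_\delta-R-w)+\Big(w-\sum l_\Sigma\Sigma\Big)=-(R-R_\delta)-\sum_{\Sigma\subset R_\delta}(l_\Sigma-1)\Sigma.
\]
This is absurd, since its product with $\alpha$ is negative.

Therefore $k=g+1$, the root $\delta^*$ is defined, and $w-R_\delta$ is pseudo-effective. If $(\delta^*)^\perp$ also missed $\KK$, then $\delta^*+\sigma\delta^*-R_\delta=R_\delta-w$ would be pseudo-effective as well, and so $w=R_\delta$. But $R_\delta^2=-2g-2\ne w^2$.
\end{proof}

\section{Generic surfaces and area coordinates}\label{sec-fam}
We call a pair $(X,h)$ {\em generic} if $\Pic(X)\cap H_-=\Z h_0$ with $h_0$ effective, $h=kh_0$ with $k\ge1$, and $h^2=2g-2\ge0$. For $g=1$ we require $k=1$, as is the case for a polarization. The class of any real curve is then a positive multiple of $h_0$. The class $h$ is nef, since $2h\cdot\Gamma=h\cdot(\Gamma+\bar\Gamma)\ge0$ for every curve $\Gamma$. Hence $H^1(X,\mathcal O(h))=0$, and the real divisors in $|h|$ form a projective space $\R|h|$ of dimension $g$. The same is true for any polarization. In the families below, these spaces therefore form locally trivial bundles, and so do the real loci.

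We use the Torelli theorem and the surjectivity of the period map in the following form, see \cite{BHPV,DIK}. Marked K3-surfaces with a holomorphic symplectic form and a K\"ahler class are parametrized by the triples $(\alpha',\beta',\omega')$ of pairwise orthogonal vectors of positive square in $H\otimes\R$ such that $\alpha'^2=\beta'^2$ and no $(-2)$-vector of $H$ is orthogonal to all three. If $\alpha'\in H_+\otimes\R$ and $\beta',\omega'\in H_-\otimes\R$, then $\sigma$ is induced by a unique real structure, which depends continuously on the triple.

Two families are needed. First, let $h$ be any polarization of $X$. Keeping $\alpha$ and moving $\beta$ to a very general nearby point of $h^\perp\subset H_-\otimes\R$, we approximate $(X,h)$ by generic pairs. Smooth real curves of $|h|$ persist under this deformation.

Second, let $(X,h)$ be generic. For $\xi\in\KK$, consider the triple $(\xi,\lambda\beta,\omega)$ with $\lambda>0$ and $\lambda^2\beta^2=\xi^2$. If $x\in H$ is orthogonal to $\beta$ and $\omega$, then $x-\sigma x$ is a multiple of $h_0$ orthogonal to $\omega$, so $x\in H_+$. If also $x^2=-2$, then $\xi\cdot x\ne0$. We thus get a family of generic pairs $(X_\xi,h)$, $\xi\in\KK$, with $X_\alpha=X$.

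\begin{defn}\label{def-adm}
A curve $C\in\R|h|$ is {\em binodal} if it is a union of two smooth M-curves of genus $2$ meeting transversally at two conjugate non-real points; in this case $g=5$. It is {\em admissible} if it is a smooth M-curve or a binodal curve.
\end{defn}

An admissible curve has $g+1$ smooth ovals, which divide it into two halves. The two nodes of a binodal curve can only be smoothed simultaneously by a real deformation. Hence admissible curves form an open set, also when $X$ varies, and the smooth ones are dense in it. The ovals and the halves vary continuously on this set. We extend to admissible curves the notions of simple Harnack curve, disc type and root. They are all locally constant.

Let $L_0,\dots,L_g$ be the ovals of an admissible curve $C$, oriented as $-\partial C_+$. Denote by $K_j^+$ and $K_j^-$ the regions to the left and to the right of $L_j$. Contraction with $\Omega$ identifies the tangent space of $\R|h|$ at $C$ with the space of real sections of the dualizing sheaf of $C$. Let $\theta_j$ be the covector given by integration over $L_j$. For every region $K$ we have
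\begin{equation}\label{eq-darea}
d\ar(K)=\sum_{j:\ K_j^+=K}\theta_j-\sum_{j:\ K_j^-=K}\theta_j.
\end{equation}

\begin{lem}[cf.\ {\cite[Section 3]{IM}}]\label{flux}
The covectors $\theta_0,\dots,\theta_g$ span the cotangent space of $\R|h|$ at $C$, and the only relation between them is $\sum\theta_j=0$.
\end{lem}
\begin{proof}
The relation is the Stokes formula for $C_+$. Consider a differential with zero periods over all the ovals. If $C$ is smooth, it vanishes, as any $g$ ovals form a system of $a$-cycles. If $C$ is binodal, each half of each component contains one node. So the residues are zero, and the previous argument applies to each component.
\end{proof}

\section{Degenerations of simple Harnack curves}
We start with isolated singular points.

\begin{lem}\label{local}
Let $f$ be a real holomorphic function with an isolated critical point at $0\in\C^2$ and with $f(0)=0$, and let $W$ be a small closed ball centered at $0$. Let real holomorphic functions $f_n$ converge to $f$ near $W$. Suppose that the curves $M_n=\{f_n=0\}\cap W$ are smooth, and that $\R M_n$ divides $M_n$ into two conjugate parts $M_n^\pm$. Suppose also that $M_n^+$ orients $\R M_n$ as the boundary of one of the sets $\{\pm f_n\ge0\}\subset\R^2$.

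Then $0$ is an isolated real zero of $f$. For large $n$, the set $\R M_n$ is a non-empty union of circles, which tend to $0$.
\end{lem}
\begin{proof}
The form $\eta_n=dx/\partial_yf_n=-dy/\partial_xf_n$ is holomorphic and nowhere zero on $M_n$. On $\R M_n$ it is real and defines one of the two boundary orientations in the statement. So it has constant sign with respect to the orientation induced by $M_n^+$. The Stokes formula for $M_n^+$ gives
\[
\int_{\R M_n}\frac{ds}{|\nabla f_n|}=\Big|\int_{M_n^+\cap\partial W}\eta_n\Big|\le\int_{M_n\cap\partial W}|\eta_n|,
\]
where $ds$ is the length element. The right-hand side is bounded, since $\{f=0\}$ is smooth near $\partial W$ and transversal to it. By Fatou's lemma, $1/|\nabla f|$ is integrable over the smooth real locus of $\{f=0\}$ in $W$. As $|\nabla f(p)|\le\mathrm{const}\,|p|$, no real arc of this curve can approach $0$.

Thus $\R M_n$ tends to $0$. For large $n$, the curve $M_n$ is diffeomorphic to the Milnor fiber of $f$, which is connected \cite{Mil}. Hence $\R M_n\neq\emptyset$.
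\end{proof}

\begin{prop}\label{compact}
Let $(X,h)$ be generic, and let $X_n\to X$ in the family $X_\xi$. Let admissible simple Harnack curves $C_n\subset X_n$ of class $h$ converge to $D\in\R|h|$. Suppose that, for some $\varepsilon>0$ and every $n$, at most two regions of $C_n$ have area less than $\varepsilon$, and none of these is a disc. Then $D$ is an admissible simple Harnack curve.
\end{prop}
\begin{proof}
We may assume that the curves $C_n$ are smooth. We identify $\R X_n$ with $\R X$ by a local trivialization of the family.

Let us first show that $D$ is reduced. This is clear if $k=1$, so let $k\ge2$; then $h_0^2\ge2$ and $g\ge5$. For a graph $\Gamma\subset\R X$, the exact sequence of the pair with $\Z_2$-coefficients gives
\[
b_1(\Gamma)=b_0(\R X\smallsetminus\Gamma)-b_0(\R X)+\operatorname{rk}\big(H_1(\Gamma)\to H_1(\R X)\big).
\]
For large $n$, the curve $\R C_n$ lies in a regular neighborhood of $\R D$ of area less than $\varepsilon/2$. So the last term for $\R D$ is at least that for $\R C_n$. Also, all regions of $C_n$ but at most two contain a component of the complement of this neighborhood. Therefore
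\begin{equation}\label{eq-b1}
b_1(\R D)\ge b_1(\R C_n)-2=g-1.
\end{equation}
Let $D'$ be the reduced union of the $\sigma$-invariant irreducible components of $D$, and let $g_1,\dots,g_c$ be their geometric genera. The sets $\R D$ and $\R D'$ differ by isolated points, so $c\ge1$. The normalization of $D'$ has at most $\sum(g_i+1)$ real circles. Gluing $r$ real branches at a point increases $b_1$ by at most $r-1$, which does not exceed the delta-invariant of the point. The delta-invariants add up to $p_a(D')-\sum g_i+c-1$. Hence
\[
b_1(\R D)\le p_a(D')+2c-1.
\]
If $D'\ne D$, then $D'$ has class $k'h_0$ with $c\le k'<k$, and
\[
g-p_a(D')=(k^2-k'^2)h_0^2/2\ge2k'+1\ge2c+1.
\]
This contradicts \eqref{eq-b1}. So $D$ is reduced.

Passing to a subsequence, assume that the set of components of $\R X$ carrying an $m$-component of $C_n$ does not depend on $n$. Let $\Sigma$ be a component outside of this set. If $D$ had a singular point on $\Sigma$, then Lemma \ref{local} would give ovals of $C_n$ shrinking to this point. An innermost one would bound a disc region of area tending to zero. So $D$ is smooth along $\Sigma$, and it has as many ovals there as $C_n$. If $\Sigma$ does carry an $m$-component, then $\R D\cap\Sigma$ is infinite. Altogether, the normalization of $D$ has at least $g+1$ real circles.

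Write $D=D_1+\dots+D_d$, where $D_i$ is irreducible over $\R$ and has class $k_ih_0$. The normalization of $D_i$ has at most $k_i^2h_0^2/2+2$ real circles, with equality only if $D_i$ is a smooth M-curve. This settles the case $d=1$. For $d\ge2$, comparison with $g+1=k^2h_0^2/2+2$ gives
\[
h_0^2\sum_{i<j}k_ik_j\le2(d-1).
\]
So $d=2$, $k_1=k_2=1$, $h_0^2=2$, and all our estimates are equalities. The curves $D_1$ and $D_2$ are then smooth M-curves of genus $2$, and together they have only one circle on each component carrying an $m$-component. Hence they have no real common points. Since $D_1\cdot D_2=2$, the curve $D$ is binodal.

In both cases $D$ is admissible, and so it is simple Harnack together with $C_n$.
\end{proof}

\begin{rmk}
Binodal curves cannot be avoided. The curve of type (c) constructed in \cite[Section 7]{IM} is a smoothing of one.
\end{rmk}

\section{Topology of simple Harnack curves}
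Let $(X,h)$ be generic. Consider the manifold of admissible simple Harnack curves in $\R|h|$ with a chosen half and ordered ovals. For $i\ne j$, Lemma \ref{flux} gives a vector field $v_{ij}$ on it with $\theta_i(v_{ij})=1$, $\theta_j(v_{ij})=-1$, and all other $\theta$'s zero. By \eqref{eq-darea}, the areas of the regions are affine functions of time along its trajectories.

\begin{lem}\label{flow}
A trajectory of $v_{ij}$ exists for as long as the affine functions giving the areas of the disc regions remain positive.
\end{lem}
\begin{proof}
Only the regions $K_i^-$ and $K_j^+$ can lose area. Suppose that the trajectory is defined on $[0,T)$ and that the areas of the discs have positive limits at $T$. By Proposition \ref{compact} and the compactness of $\R|h|$, it has an accumulation point in the manifold as $t\to T$. Hence it extends beyond $T$.
\end{proof}

\begin{prop}\label{types}
Any simple Harnack curve $C$ in any real K3-surface is of type {\rm(a)}, {\rm(b)} or {\rm(c)}. In the last case, $h=R$ in $H_2(X;\Z_2)$.
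\end{prop}
\begin{proof}
The statement is invariant under small deformations of $(X,C)$, so we assume that $(X,h)$ is generic. Put
\[
U=\{i\mid K_i^-\text{ is not a disc}\},\qquad V=\{j\mid K_j^+\text{ is not a disc}\}.
\]
If $V$ or $U$ is empty, then $C$ is of disc type, with the half $C_+$ or $C_-$, respectively. Assume that both sets are non-empty.

For distinct $i\in U$ and $j\in V$, the trajectory of $v_{ij}$ exists for all positive times. The areas of the regions are bounded, so they are constant along it. By \eqref{eq-darea}, this means that $K_i^+-K_i^-=K_j^+-K_j^-$ as formal sums of regions. So either both $L_i$ and $L_j$ are $m$-components, or $K_i^\pm=K_j^\pm$. In both cases $i,j\in U\cap V$. Every element of $U\cup V$ occurs in such a pair, unless $U=V$ is a single index. Hence $U=V$ in all cases, and each oval with index outside of $U$ divides a sphere into two disc regions.

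If the ovals indexed by $U$ are $m$-components, then $C$ is of type (b). Otherwise, they all separate the same two regions $N_+$ and $N_-$, neither of which is a disc, and these make up a component $N\subset\R X$. Put $m=|U|$ and $e=N^2=-\chi(N_+)-\chi(N_-)$. Let $R'$ be the union of $N$ and the $g+1-m$ spheres containing the other ovals. By Lemma \ref{flow}, we can deform $C$ so that each of these spheres is divided into discs of equal areas. Take for $Q$ the closure of $\bigcup K_j^+$. The class $u$ of Corollary \ref{cor-u} satisfies
\[
u^2=2m-4+e,\qquad u\cdot N=\chi(N_-)-\chi(N_+),\qquad |\alpha\cdot u|<\ar(N),
\]
where the last inequality holds because $\alpha\cdot u=\ar(N_+)-\ar(N_-)$.

Let $m=1$. Then $\chi(N_\pm)\le-1$, so $|u\cdot N|\le e-2$, and \eqref{hodge} gives $(e-2)e\le(e-2)^2$. Hence $e=2$, and $N_\pm$ are one-holed tori. Since $u^2=u\cdot N=0$, we get $u=0$.

Let $m\ge2$. Then $\chi(N_\pm)\le0$, so $|u\cdot N|\le e$, while $u^2\ge e$. If $e>0$, then \eqref{hodge} is an equality and $u=\pm N$, contrary to $|\alpha\cdot u|<\ar(N)$. Hence $e=0$, the regions $N_\pm$ are annuli, and $m=2$. The vectors $u$ and $N$ are isotropic and orthogonal, so they are proportional. As $N$ is primitive and $|\alpha\cdot u|<\alpha\cdot N$, we again get $u=0$.

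In both cases $R'=\delta+\sigma\delta$. Then $\pi_*R'=2\pi_*\delta$, and Lemma \ref{smith} gives $R'=R$. Thus $C$ is of type (c), and $h=\delta-\sigma\delta\equiv R\pmod2$.
\end{proof}

\section{Proof of Theorem \ref{moduli}}
Let $(X,h)$ be generic, and let $\delta\in H$ satisfy \eqref{eq-root} and $\delta-\sigma\delta=h$, so that $\delta\cdot R=-(g+1)$. Suppose that $\delta^\perp$ meets $\KK$. Choose a very general point $\xi_0$ of the intersection, and a short segment $\xi_t\in\KK$ through it with $\xi_t\cdot\delta=t$. Write $X_t$ for $X_{\xi_t}$. The pairs $(t,D)$, where $D\subset X_t$ is a real divisor of class $h$, form a manifold $\mathcal W$ of dimension $g+1$.

\begin{lem}\label{curveE}
The class $\delta$ is represented in $X_0$ by a smooth rational curve $E$. The curves $E$ and $\bar E$ meet transversally at $g+1$ points, all of them real.
\end{lem}
\begin{proof}
By the choice of $\xi_0$, the space $\Pic(X_0)\otimes\Q$ is spanned by $\delta$ and $\sigma\delta$. Since $\omega\cdot\delta=\omega\cdot h/2>0$, the class $\delta$ is represented by an effective divisor $E$. If $g=1$, then $E+\bar E$ has class $h_0$, so $E$ is reduced and irreducible.

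Let $g\ge2$. An effective $(-2)$-class is a sum of classes of $(-2)$-curves. The surface $X_0$ is projective of Picard number two, so it has at most two such curves, and they are not real. Hence $\delta=x\Gamma+y\bar\Gamma$ for a $(-2)$-curve $\Gamma$ and integers $x,y\ge0$. Put $\mu=\Gamma\cdot\bar\Gamma$. From $h=(x+y)(\Gamma+\bar\Gamma)$ we get $\mu\ge3$ and
\[
g+1=(x+y)^2(\mu-2)+2.
\]
Near a real point, a smooth complex curve is the graph of a holomorphic function $\varphi$ in real coordinates. Its local intersection number with $\R X$ is, up to sign, the local degree of $z\mapsto(\operatorname{Im}z,\operatorname{Im}\varphi(z))$, which is $0$ or $\pm1$. As $\Gamma\cap\R X\subset\Gamma\cap\bar\Gamma$, we obtain $|\Gamma\cdot R|\le\mu$. Since $\bar\Gamma\cdot R=-\Gamma\cdot R$, this gives
\[
g+1=|\delta\cdot R|\le|x-y|\mu.
\]
If $xy\ne0$, then $x\ne y$, so $x+y\ge3$ and $(x+y)^2(\mu-2)\ge(x+y)\mu$. This contradicts the two displayed formulas. So $xy=0$, and $\delta$ is the class of $\Gamma$ or $\bar\Gamma$.

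Thus $E$ is a smooth rational curve in all cases. The same local estimate yields
\[
g+1=|E\cdot R|\le\#(E\cap\R X)\le E\cdot\bar E=g+1,
\]
which proves the second statement.
\end{proof}

Let $p_0,\dots,p_g$ be these points. By the Morse lemma with parameters, a curve $(t,D)\in\mathcal W$ close to $(0,E+\bar E)$ is given near $p_j$ by $x^2+y^2=c_j(t,D)$ in suitable real holomorphic coordinates.

\begin{lem}\label{orthant}
The functions $c_0,\dots,c_g$ are local coordinates on $\mathcal W$. For small $\varepsilon>0$, the curves of the cube $\mathcal O=\{0<c_j<\varepsilon\}$, with the half close to $E$, are of disc type with root $\delta$. Conversely, for small $t>0$, every admissible pair $(C,C_+)$ of disc type with root $\delta$ in $X_t$ is of this form.
\end{lem}
\begin{proof}
Cut $D$ along the vanishing cycles, take the part close to $E$, and cap it with the vanishing discs. The resulting cycle has class $\delta$. The form $\Omega$ vanishes on $D$, and the $j$-th disc has area $O(|c_j|)$. So $|t|\le\mathrm{const}\sum|c_j|$. A tangent vector to $\mathcal W$ at $(0,E+\bar E)$ annihilated by all $dc_j$ is therefore annihilated by $dt$. It is then a section of $\mathcal O(h)$ over $E\cup\bar E$ vanishing at all $p_j$. Since $h\cdot E=h\cdot\bar E=g-1$, this section is zero. Thus the $c_j$ are coordinates.

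A curve of $\mathcal O$ is smooth and has $g+1$ small ovals. The above cycle consists of its half and of $g+1$ disjoint real discs, with some signs $\varepsilon_j$. By Lemma \ref{rokhlin}, $\sum\varepsilon_j=-\delta\cdot R=g+1$. So all the signs are positive.

Conversely, take a sequence of pairs of disc type with root $\delta$ in $X_{t_n}$, where $t_n\to0$. The halves have bounded area, and the total area of the discs is $t_n$. Hence a subsequence of the halves converges to a closed positive current of class $\delta$, supported on the limit of the curves. By the support theorem \cite[Chapter III, \S2]{De}, it is an effective $\R$-divisor $Z$. Since $Z\cdot E=-2$, the divisor $Z-E$ is effective. It is homologous to zero, so $Z=E$. Thus the halves converge to $E$ and the curves to $E+\bar E$. A curve close to $E+\bar E$ has $g+1$ ovals only if all $c_j$ are positive.
\end{proof}

We now prove Theorem \ref{moduli}, starting with a generic pair $(X,h)$. By Proposition \ref{wall}, after replacing $\delta$ with $\delta^*$ if needed, we may assume that $\delta^\perp$ meets $\KK$. Let $\Delta_\xi(\delta)$ be the polytope defined with $\xi$ in place of $\alpha$. The set
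\[
P=\{(\xi,a)\mid\xi\in\KK,\ a\in\Delta_\xi(\delta)\}
\]
is convex, since its defining conditions are linear in $(\xi,a)$. Let $\mathcal H$ be the space of admissible numbered curves with root $\delta$ in all the surfaces $X_\xi$. The area vectors give a map $\mathcal H\to P$. By Lemma \ref{flux}, it is a local diffeomorphism. Over a compact subset of $P$ the areas of all regions are bounded away from zero, so the map is proper by Proposition \ref{compact}. Hence $\mathcal H$ is a disjoint union of sheets mapped diffeomorphically onto $P$. It is non-empty by Lemma \ref{orthant}.

The group $G$ of renumberings, of order $\prod l_\Sigma!$, permutes the sheets. Every sheet contains curves in $X_t$ for arbitrarily small $t>0$, and hence a curve of $\mathcal O$ with some numbering. Since $\mathcal O$ is connected, the action on the sheets is transitive. It is also free: $G$ has a fixed point in the convex set $P$, and it acts freely on the fiber over this point. So there are exactly $|G|$ sheets, and each of them contains every pair $(C,C_+)$ once. Taking $\xi=\alpha$, we obtain the second part of the theorem.

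Now let $h$ be a polarization of an arbitrary $X$. Approximate $(X,h)$ by generic pairs $(X_n,h)$ with the same $\alpha$. The polytope $\Delta(\delta)$ does not change. By Lemma \ref{flux} and the implicit function theorem, a smooth numbered curve in $X$ has a locally unique deformation to $X_n$ with the same area vector. So each $a\in\Delta(\delta)$ is the area vector of at most $|G|$ numbered curves in $X$.

To obtain equality, take the $|G|$ admissible numbered curves in $X_n$ with area vector $a$, and pass to a subsequence along which they all converge. If all the limits are smooth, they are numbered curves with area vector $a$, and they are distinct by local uniqueness. Suppose instead that some limit $D$ is singular. After passing to a further subsequence, the indicator function of each disc $O_j$ converges on $\R X\smallsetminus\R D$ to a locally constant function. Hence each $a_j$ is a sum of areas of components of $\R X\smallsetminus\R D$.

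It remains to see that such vectors $a$ are nowhere dense. Since $|h|$ has a smooth member, the singular divisors form a semialgebraic subset of $\R|h|$ of dimension less than $g$. For $g=1$ it is finite, and we are done. For $g\ge2$ the surface $X$ is projective. By semialgebraic triviality, this subset has a finite partition such that, over each piece, the components of $\R X\smallsetminus\R D$ form semialgebraic families. Their areas are volumes of fibers of bounded semialgebraic families. By \cite{CLR}, such volumes are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. Definable maps do not increase dimension. So the vectors $a$ in question lie in a definable set of dimension less than $g$, which is nowhere dense in $\Delta(\delta)$. \qed

\section{Proof of Theorem \ref{main}}
The classification is Proposition \ref{types}. Together with Lemma \ref{rokhlin}, it shows that one of (A), (B), (C) is necessary. Condition (A) is sufficient by Theorem \ref{moduli}, as the inequalities of Definition \ref{def-root} say that $\Delta(\delta)$ is non-empty.

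For the other two conditions, note that any $g$ components of $\R X$ are met by a smooth curve of $\R|h|$. Indeed, a real divisor of $|h|$ passes through any $g$ real points. The $g$-tuples lying on singular divisors form a proper analytic subset of $X^g$, which cannot contain a product of components of $\R X$.

Assume (B). Some component $N$ is met by every curve of $\R|h|$. As in \cite{IM}, a smooth curve meeting $g$ other components has $g+1$ ovals on distinct components, and so it is simple Harnack.

Assume (C), and let $N$ be the non-spherical component. Take a smooth $C\in\R|h|$ which meets all the spheres, and which also meets $N$ if $N$ is a torus. It has $g$ or $g+1$ ovals. If $N$ has genus $2$ and $C$ meets $N$, then there are $g+1$ ovals on distinct components, and we are done. We exclude this case from now on.

The classes of $C/\sigma$ and of $K_Y$ in $H_2(Y,\R X;\Z_2)$ have the same transfer $h=R$. By Lemma \ref{smith} they coincide. So $\R C$ bounds a subsurface $Q\subset\R X$ such that the closed surface $\mathfrak A=C/\sigma\cup Q$ is characteristic in $Y$. The complement of $Q$ has the same property. Choose $Q$ disjoint from $N$ if $N$ has genus $2$. If $N$ is a torus, it contains one or two ovals, and we choose $Q$ so that $Q\cap N$ is a disc, two discs, or an annulus.

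The Guillou--Marin congruence \cite{GM} reads
\[
\operatorname{sign}(Y)\equiv\mathfrak A\circ\mathfrak A+2\operatorname{Br}(\mathfrak A)\pmod{16}.
\]
Here the Brown invariant $\operatorname{Br}(\mathfrak A)\in\Z_8$ equals $0$ for a sphere, $\pm1$ for a projective plane, and $0$ or $\pm2$ for a Klein bottle. The normal Euler number is $\mathfrak A\circ\mathfrak A=h^2/2-2\chi(Q)$, see \cite{Mi92} and \cite[Section 3.3]{DK}. Since $\chi(\R X)=2g-2$, we have $\operatorname{sign}(Y)=K_Y^2-8=-g-7$. Therefore
\[
\operatorname{Br}(\mathfrak A)\equiv\chi(Q)-g-3\pmod8,\qquad \chi(\mathfrak A)=\chi(Q)+1-g.
\]
If $C$ has $g$ ovals, then $Q$ consists of $g$ discs, and $\mathfrak A$ is a projective plane with $\operatorname{Br}=-3$. This is impossible, so $C$ is an M-curve. If $Q$ consists of $g+1$ discs, then $\mathfrak A$ is a sphere with $\operatorname{Br}=-2$, which is impossible as well. So $Q$ consists of $g-1$ discs and an annulus, and $\operatorname{Br}(\mathfrak A)=4$. Hence $\mathfrak A$ is a torus rather than a Klein bottle. This means that a complex orientation of $\R C$ extends over the annulus. The other ovals are alone on their components, so $C$ is simple Harnack. \qed

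\section{Proof of Theorem \ref{genus}}
Since $\int_X\Omega\wedge\bar\Omega=2\alpha^2$, the inequality \eqref{eq-genus} is equivalent to
\[
(2g-2-\chi(\R X))\,\alpha^2<\ar^2(\R X).
\]
For a curve without $m$-components, it follows from Corollary \ref{cor-u} with $R'=\R X$ and from \eqref{hodge}. A curve with an $m$-component is of type (b). If $\R X$ consists of two tori, then $g=1$ and the left-hand side vanishes. Otherwise, $\R X$ consists of a non-spherical component $N$ and at least $g$ spheres. Then $2g-2-\chi(\R X)<N^2$, while $N^2\alpha^2\le\ar^2(N)$ by \eqref{hodge}.

If $\R X$ is connected of genus $10$, then $K_Y^2=9$. So $Y=\pp^2$ and $H_+$ is positive definite. This excludes (A), since $(\delta+\sigma\delta)^2=-2g-6$. Conditions (B) and (C) fail as well.

In all other cases $Y\neq\pp^2$, so $Y$ is an iterated blow-up of a Hirzebruch surface. Let $s,f,e_1,e_2,\dots$ be the basis of $H_2(Y;\Z)$ formed by the total transforms of a section, a fiber, and the exceptional curves. The class $F=\pi^*f$ is that of a smooth elliptic curve in $X'$. So it is primitive and lies in the closure of $\KK$. Choose $\delta_1\in H$ with $\delta_1\cdot F=1$. Then $\pi_*\delta_1=s+qf-\sum m_ie_i$. Adding multiples of the $\pi^*e_i$ to $\delta_1$, we arrange that $m_i\in\{0,1\}$. For $v\in H_-$, put
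\[
\delta=\delta_1+v+cF,\qquad c=-1-(\delta_1+v)^2/2.
\]
Then $\delta^2=-2$. The class $b=\pi_*\delta=s+(q+2c)f-\sum m_ie_i$ satisfies $b^2+b\cdot K_Y=-2$. On the other hand, $b^2=\delta^2+\delta\cdot\sigma\delta$ and $b\cdot K_Y=-\delta\cdot R$. So $\delta$ satisfies \eqref{eq-root}.

Take for $v$ a large multiple of a vector of positive square. Then $h=\delta-\sigma\delta$ has large square, and $\alpha\cdot\delta<0<F\cdot\delta$. Hence $\delta^\perp$ meets $\KK$. Choose a very general $\beta'\in H_-\otimes\R$ orthogonal to $h$ with $\beta'^2=\alpha^2$. After a change of sign of $\beta'$ if needed, the frames $(\beta,\omega)$ and $(\beta',h)$ are connected by a path of positive orthogonal frames in $H_-\otimes\R$. Orthogonality to a vector of $H\smallsetminus H_+$ is a condition of codimension two on a frame, so the path can be chosen to avoid all these conditions for $(-2)$-vectors. By Section \ref{sec-fam}, this deforms $X$ into a real K3-surface which forms a generic pair with $h$. Lemma \ref{orthant} now gives simple Harnack curves of class $h$ in the deformation class of $X$.

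The sharpness of \eqref{eq-genus} is shown by the following example, which completes the proof.

\begin{exa}\label{exa-10}
Let $\R X$ consist of a surface $N$ of genus $10$ and a sphere $S$. By \cite{Nik}, we have $H=H_+\oplus H_-$, and $H_+$ is a unimodular hyperbolic plane. It has a basis $S,F$ with $F^2=0$, $S\cdot F=1$ and $N=3S+6F$. The chamber $\KK$ is given by $\xi\cdot S>0$, $\xi\cdot F>0$.

Write $\delta=pS+qF+y$ with $y\in H_-$ and $y^2=2m>0$. Then $h=2y$ and $g=4m+1$. The equations \eqref{eq-root} become
\[
p(p-q)=m+1,\qquad p-2q=2m+1,
\]
and their only integer solution is $p=1$, $q=-m$. So $l_S=m+2$, $l_N=3m$, and
\[
\alpha\cdot\delta=\ar(S)-\frac m6\big(\ar(N)-3\ar(S)\big)<\ar(S).
\]
Thus $\delta$ is a Harnack root if and only if \eqref{eq-ratio} holds. Conditions (B) and (C) fail for $g\ge2$, and we get the criterion stated in the introduction.

Normalize $\Omega$ by $\alpha\cdot F=1$, and put $\tau=\ar(S)$. Then $\alpha^2=2\tau+2$, $\ar(\R X)=4\tau+6$, and \eqref{eq-ratio} reads $\tau>m$. By Section \ref{sec-fam}, for any $\tau>0$ and $m\ge1$ there is such a surface with an ample class $y\in H_-$ of square $2m$, and $2y$ is a polarization. The right-hand side of \eqref{eq-genus} equals
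\[
4\tau+1+\frac1{\tau+1}.
\]
As $\tau$ decreases to $m$, its difference with $g=4m+1$ tends to $1/(m+1)$.
\end{exa}

\section{Further questions}
In the toric case, a half of a simple Harnack curve is mapped homeomorphically onto the amoeba \cite{Mi00}. The roots of large genus found above satisfy $\delta\cdot F=1$, where $F$ is the fiber class of an elliptic fibration of the rotated surface, that is, of a special Lagrangian fibration of $X$.

\begin{que}
Is there a $\sigma$-invariant torus fibration $X\to S^2$ with fiber class $F$ which is injective on $C_+$? Can one take the special Lagrangian fibration?
\end{que}

\begin{que}
For a generic pair $(X,h)$, does the parametrization of Theorem \ref{moduli} extend to the closure of $\Delta(\delta)$, with the faces corresponding to curves with solitary nodes?
\end{que}

\end{document}
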